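\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\foa}{\mathfrak{a}}
\newcommand{\fob}{\mathfrak{b}}
\newcommand{\foc}{\mathfrak{c}}
\newcommand{\fog}{\mathfrak{g}}
\newcommand{\fom}{\mathfrak{m}}
\newcommand{\fop}{\mathfrak{p}}
\newcommand{\foq}{\mathfrak{q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
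\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Why parasolid closure is too large}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parasolid closure was proposed by Brenner as a tight closure theory in
characteristic zero that needs no reduction modulo primes. We show that from
dimension three on it sees the derivations of the ground field. A complex
singularity of dimension at least three in which all ideals are parasolidly
closed is analytically defined over $\Qb$, so log terminal singularities need
not have this property. Moreover, parasolid closure violates the monomial
property of systems of parameters, and it does not commute with localization.
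\end{abstract}

\maketitle

\section*{Introduction}

Tight closure, due to Hochster and Huneke \cite{hh}, is built on the Frobenius
homomorphism, and in characteristic zero it is defined by reduction modulo
primes. One measure of its success is that it recognizes the singularities of
birational geometry. A complex singularity is rational if and only if the
parameter ideals in its reductions modulo large primes are tightly closed
(\cite{smith}, \cite{hara}, \cite{ms}). For Gorenstein singularities, where
rational means log terminal, all ideals are then tightly closed.

Hochster's solid closure \cite{hochster} was an attempt to obtain such a theory
from a definition which does not mention the characteristic. It is too large:
Roberts \cite{roberts} found that $x^2y^2z^2$ lies in the solid closure of
$(x^3,y^3,z^3)$ in $\QQ[[x,y,z]]$. Brenner \cite{brenner} removed this defect
with his parasolid closure $I^\star$. Its definition asks that the classes
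$1/p_1\cdots p_e$ given by systems of parameters survive in a forcing algebra,
after every base change. He proved that this operation is persistent, that it is
trivial on regular rings, and that in characteristic zero it contains tight
closure, so that colon capturing and the Brian\c{c}on--Skoda theorem hold for
it. Rings in which all ideals are closed are called pararegular.

As far as we know, it has not been determined how much larger than tight closure
this operation is. The two differ by an example of Brenner and Katzman
\cite{bk}. But that example does not concern a parameter ideal, and the element
in question does lie in the tight closure modulo infinitely many primes.
Epstein, McDonald, R.G.\ and Schwede \cite{emrs} have recently derived several
closure operations from resolutions of singularities. These agree with tight
closure on parameter ideals, and one of them detects log terminal singularities.
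It is natural to expect the same of parasolid closure, which they name as an
earlier characteristic-free alternative.

We show that this expectation is wrong, for an arithmetic reason.
\emph{A pararegular complex singularity of dimension at least three is
analytically isomorphic to a singularity defined over $\Qb$}
(Theorem \ref{algebraic}). So there are only countably many of them, whereas log
terminal singularities have moduli. For instance, the terminal threefold
singularity
$$ yz=st(s-t)(s-\lambda t) $$
has a parameter ideal which is not parasolidly closed as soon as $\lambda$ is
transcendental. More precisely, we prove that every test element for parasolid
closure annihilates the Kodaira--Spencer class of every derivation of the ground
field.

The failure goes further. \emph{There are hypersurface singularities, among them
terminal ones, with parameters $x_1,\ldots,x_d$ such that
$$ (x_1\cdots x_d)^{n-1}\in (x_1^n,\ldots,x_d^n)^\star $$
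for some $n$} (Theorem \ref{monomial}). This is the very kind of containment
that the definition was designed to exclude. It shows that parasolid closure is
not bounded by the closure coming from any big Cohen--Macaulay module. It also
shows that the chains in the definition cannot be omitted, which answers a
question in \cite[Remark 3.7]{brenner}. Finally, \emph{parasolid closure does not
commute with localization}, already for a hypersurface over $\QQ$
(Theorem \ref{localization}).

All three results come from a linearization theorem. A forcing algebra is
filtered by the symmetric powers of a syzygy bundle. We prove that for high
powers of three or more elements only the first step of this filtration can
obstruct the existence of linear forms. A module can therefore take over the role
of the forcing algebra. The module we use is that of absolute K\"ahler
differentials. It never kills a class $1/p_1\cdots p_e$, because the trace of a
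regular differential form is regular. On the other hand it does kill other
classes whenever the singularity has transcendental moduli.

Several ingredients are classical. The Jacobian description of the dualizing
sheaf is used as by Lipman and Sathaye \cite{ls}. Koszul complexes are combined
with a vanishing theorem as in the algebraic proof of Skoda's theorem
\cite[Section 9.6]{laz}. Descent by lifting derivations of the ground field is a
standard principle of differential algebra, see \cite{buium}. The idea of
disproving localization by comparing transcendental and algebraic fibers is due
to Brenner and Monsky \cite{bm}.

Section \ref{traces} recalls the definitions and gives a criterion for an algebra
to be universally parasolid. Section \ref{linearization} contains the
linearization theorem, and section \ref{derivations} applies it to derivations.
Sections \ref{pararegularsec}, \ref{monomialsec} and \ref{localizationsec} treat
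pararegular rings, the monomial property and localization.

\section{Traces on a resolution}
\label{traces}

All rings are commutative and contain $\QQ$. Let $R'$ be a local Noetherian ring
with parameters $p_1,\ldots,p_e$. The \emph{paraclass} $1/p_1\cdots p_e$ in the
top local cohomology of $R'$ vanishes in an $R'$-algebra $B'$ if and only if
\begin{equation}
\label{vanish}
(p_1\cdots p_e)^k\in (p_1^{k+1},\ldots,p_e^{k+1})B' \quad\text{for some } k .
\end{equation}
An $R$-algebra $B$ is \emph{universally parasolid} if this never happens for
$B'=B\otimes_RR'$, where $R\to R'$ is any homomorphism to a local Noetherian
ring. An element $h$ \emph{belongs universally parasolidly} to
$I=(g_1,\ldots,g_r)$ if the forcing algebra
$R[T_1,\ldots,T_r]/(\sum g_jT_j+h)$ is universally parasolid. Over a complete
local domain, $I^\star$ consists of the elements reached from $I$ by a finite
chain of such steps. For a general Noetherian ring one tests in the complete
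local domains of $R$. We use the following facts from \cite{brenner}.

\begin{enumerate}
\item
If $h\in IB$ for a universally parasolid algebra $B$, then $h$ belongs
universally parasolidly to $I$, and $h\in I^\star$
(Propositions 1.4 and 3.6).
\item
The operation $I\mapsto I^\star$ preserves inclusions, and it is idempotent and
persistent (Proposition 3.6).
\item
Regular rings are pararegular, and so are pure subrings of pararegular rings
(Theorem 4.1 and Corollary 4.3).
\item
Pararegular rings are reduced, and $IR'\cap R\subseteq I^\star$ for a finite
extension $R\subseteq R'$ (Proposition 4.6 and Lemma 3.8).
\end{enumerate}

By (iv), applied to principal ideals, a pararegular local ring is integrally
closed in its total ring of fractions. Hence it is a normal domain.

\medskip
We fix the following notation for this section and the next. Let $S$ be a
complete normal local domain with parameters $p_1,\ldots,p_e$ and a coefficient
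field $K'$. Then $S$ is finite over $P=K'[[p_1,\ldots,p_e]]$, and we have the
trace $\Tr:Q(S)\to Q(P)$ between the fields of fractions. Let $Y\to\Spec S$ be a
projective birational morphism with $Y$ regular. By \cite{hironaka} such a $Y$
exists, and we may demand that a given nonzero ideal of $S$ becomes invertible
on it.

Both $Y$ and $P$ are regular, and $Y\to\Spec P$ is generically \'etale. So every
local ring of $Y$ is a localization of an algebra
$P[z_1,\ldots,z_n]/(G_1,\ldots,G_n)$ with Jacobian determinant $\Delta\neq0$.
These determinants generate the Fitting ideal of $\Omega_{Y/P}$. Its inverse
$\omega\subseteq Q(S)$ is an invertible sheaf, isomorphic to the relative
dualizing sheaf. We put
$$ W=\Gamma(Y,\omega)\subseteq Q(S). $$

\begin{lemma}
\label{tracelemma}
In this situation the following hold.
\begin{enumerate}
\item
$S\subseteq W$ and $\Tr(W)\subseteq P$.
\item
If $D$ is a derivation of $P$, then its unique extension to $Q(S)$ maps $S$
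into $W$.
\item
$H^i(Y,\omega\otimes\cL)=0$ for $i>0$ and every globally generated invertible
sheaf $\cL$.
\end{enumerate}
\end{lemma}

\proof
(i). The first inclusion is clear. Let $\fop\subset P$ be a prime of height one.
Over $P_\fop$ the scheme $Y$ is the spectrum of the Dedekind domain
$S\otimes_PP_\fop$. At a prime with ramification index $\rho$, the Fitting ideal
and the different both have order $\rho-1$, since the residue characteristic is
zero. Hence $W$ lies in the inverse different, and $\Tr(W)\subseteq P_\fop$.
As $P$ is normal, $\Tr(W)\subseteq P$.

(ii). Apply $D$ to the equations $G_i(z)=0$. This shows that the sums
$\sum_j(\partial G_i/\partial z_j)D(z_j)$ lie in the local ring of $Y$. By
Cramer's rule, so do the elements $\Delta D(z_j)$. The Leibniz rule now gives
$D(\cO_Y)\subseteq\omega$.

(iii). This is a case of the relative Grauert--Riemenschneider theorem of
Murayama \cite[Theorem B(i)]{murayama}. It states that
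$R^if_*(\omega_Y\otimes\cL)=0$ for $i>0$ if $f$ is a proper surjective morphism
of integral Noetherian $\QQ$-schemes, the source $Y$ is regular, the target has
a dualizing complex, and $\cL$ is $f$-big and $f$-semiample. Bigness is
automatic here, because $f$ is generically finite.
\qed

\begin{lemma}
\label{criterion}
Let $B$ be an $R$-algebra. Suppose that for every homomorphism $R\to S$ to a
complete normal local domain and every system of parameters of $S$ we can choose
$K'$, $Y$ and an $S$-linear map $\varphi:B\otimes_RS\to W$ with $\varphi(1)=1$.
Then $B$ is universally parasolid.
\end{lemma}

\proof
Suppose that \eqref{vanish} holds in $B\otimes_RR'$. Complete $R'$, divide by a
minimal prime of dimension $e$, and normalize. We get a ring $S$ as above, with
parameters $p_1,\ldots,p_e$, such that \eqref{vanish} holds in $B\otimes_RS$.
The map $\Tr\circ\varphi:B\otimes_RS\to P$ is $P$-linear and sends $1$ to a
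positive integer. Hence \eqref{vanish} holds in the power series ring $P$, which
is absurd.
\qed

\section{Linearizing a forcing algebra}
\label{linearization}

For elements $x_1,\ldots,x_d$ of a ring we write
$$ \foq=(x_1,\ldots,x_d),\qquad \foq^{[a]}=(x_1^a,\ldots,x_d^a),\qquad
x=x_1\cdots x_d . $$
In this section the $x_i$ are arbitrary elements of $S$, not all zero. We choose
$Y$ so that the ideal sheaf $\cL=\foq\cO_Y$ is invertible. We assume
$$ d\geq3,\qquad a\geq 2d, $$
and we put $m=(d-1)a-d$. Let $\cS$ be the locally free sheaf defined by
$$ 0\longrightarrow\cS\longrightarrow(\cL^m)^{\oplus d}
\xrightarrow{\ x_1^a,\ldots,x_d^a\ }\cL^{m+a}\longrightarrow0 . $$

\begin{lemma}
\label{vanishing}
We have $H^1(Y,\omega\otimes\cS^{\otimes k})=0$ for all $k\geq2$.
\end{lemma}

\proof
We first note that
\begin{equation}
\label{range}
H^i(Y,\omega\otimes\cL^r)=0\quad\text{if } i\geq1,\ r\geq0,
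\quad\text{or if } i\geq d,\ r\in\ZZ .
\end{equation}
The first case is Lemma \ref{tracelemma}(iii). For the second, take
$b\geq\max(1,-r)$ and use the exact Koszul complex of $x_1^b,\ldots,x_d^b$,
$$ 0\to\cL^r\to(\cL^{r+b})^{\oplus d}\to\cdots\to\cL^{r+db}\to0 . $$
After tensoring with $\omega$, it resolves $\omega\otimes\cL^r$ by acyclic
sheaves placed in degrees $0,\ldots,d-1$.

The Koszul complex of $x_1^a,\ldots,x_d^a$ gives a left resolution of $\cS$. Its
$n$-th term, for $0\leq n\leq d-2$, is a sum of copies of
$\cL^{m-a(n+1)}=\cL^{a(d-2-n)-d}$. The $k$-th tensor power of this complex
resolves $\cS^{\otimes k}$, and its $n$-th term is a sum of copies of $\cL^{r_n}$
with
$$ r_n=a\bigl(k(d-2)-n\bigr)-kd . $$
It is enough to show that $H^{n+1}(Y,\omega\otimes\cL^{r_n})=0$ for all $n\geq0$.
For $n\geq d-1$ this is the second case of \eqref{range}. For $n\leq d-2$ we have
$$ k(d-2)-n\geq(k-1)(d-2)\geq k/2 . $$
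Hence $r_n\geq0$, and the first case applies.
\qed

\begin{theorem}
\label{linear}
Let $C=S[Z_1,\ldots,Z_r]$ be a polynomial ring and let $U_1,\ldots,U_\mu\in C$.
Let $\varphi:C\to W$ be an $S$-linear map such that
$\varphi(U_lC)\subseteq\foq W$ for all $l$. Then $\varphi$ factors through an
$S$-linear map $B\to W$, where
$$ B=C[T_{il}:1\leq i\leq d,\ 1\leq l\leq\mu]\Big/
\Bigl(x^{a-1}U_l-\sum_{i=1}^dx_i^aT_{il}:\ 1\leq l\leq\mu\Bigr). $$
\end{theorem}

\proof
Denote the defining equations of $B$ by $E_l$, and let $\cC=C\otimes_S\cO_Y$.
Let $\cP\subseteq Q(S)[Z,T]$ be the sheaf of algebras generated over $\cC$ by the
sheaves $\cL^{-m}T_{il}$. It contains $\cC[T]$. Since $m+a=d(a-1)$, the element
$x^{a-1}$ is a section of $\cL^{m+a}$. Hence $\cL^{-m-a}E_l\subseteq\cP$. Let
$\cA$ be the quotient of $\cP$ by the ideal which these sheaves generate. There
is a homomorphism of $C$-algebras $B\to\Gamma(Y,\cA)$. We regard $\varphi$ as an
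$\cO_Y$-linear map $\cC\to\omega$, and it suffices to extend it to $\cA$.

Let $\cA_k\subseteq\cA$ be the image of the polynomials of degree at most $k$ in
the variables $T$. On the open set where $x_i$ generates $\cL$, the equations
eliminate $T_{i1},\ldots,T_{i\mu}$. There $\cA$ is the polynomial ring over $\cC$
in the $x_i^{-m}T_{jl}$ with $j\neq i$, and $\cA_k$ is its filtration by degree.
It follows that $\cA_0=\cC$, that
$$ \cA_1=\Bigl(\cC\oplus\bigoplus_{i,l}\cC\cL^{-m}T_{il}\Bigr)\Big/
\sum_l\cC\cL^{-m-a}E_l , $$
and that $\cA_k/\cA_{k-1}=\cC\otimes\Sym^k(\cG^{\oplus\mu})$, where $\cG$ is the
dual of $\cS$.

We extend $\varphi$ to $\cA_1$ by hand. For each monomial $Z^\alpha$ and each $l$
write $\varphi(Z^\alpha U_l)=\sum_ix_iw_i$ with $w_i\in W$, and put
$$ \varphi(Z^\alpha T_{il})=w_i\prod_{j\neq i}x_j^{a-1} . $$
This is a section of $\omega\otimes\cL^m$, because $(d-1)(a-1)\geq m$. Moreover
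$$ \sum_ix_i^a\varphi(Z^\alpha T_{il})=x^{a-1}\varphi(Z^\alpha U_l). $$
So we have defined a map $\cA_1\to\omega$.

Let now $k\geq2$. The obstruction to extending a map $\cA_{k-1}\to\omega$ to
$\cA_k$ lies in
$$ \Ext^1(\cA_k/\cA_{k-1},\omega)=
\prod_\alpha H^1\bigl(Y,\omega\otimes\Sym^k(\cG^{\oplus\mu})^\vee\bigr). $$
In characteristic zero, $\Sym^k(\cG^{\oplus\mu})^\vee$ is a direct summand of a
sum of copies of $\cS^{\otimes k}$. The group therefore vanishes by Lemma
\ref{vanishing}, and $\varphi$ extends to $\cA=\bigcup_k\cA_k$.
\qed

\begin{remark}
Take $C=S=P=\QQ[[x_1,x_2,x_3]]$, $U_1=1$ and $\varphi(1)=x_1$. Then $W=S$, and
the theorem says that the forcing algebra for $(x_1x_2x_3)^{a-1}$ and
$\foq^{[a]}$ is solid for $a\geq6$. This is a weak form of the computation of
Roberts \cite{roberts}, which has $a=3$. So the mechanism which spoils solid
closure is still present after Brenner's modification. We only need a way to
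apply it with $\varphi(1)=1$.
\end{remark}

\section{Derivations of the ground field}
\label{derivations}

Let $R$ be a Noetherian ring, let $K\subseteq R$ be a subfield, and let
$\partial:K\to K$ be a derivation.

\begin{definition}
We put
$$ V=(\Omega_{R/\QQ}\oplus R\varepsilon)\big/
\langle d\kappa-\partial(\kappa)\varepsilon:\kappa\in K\rangle , $$
and for an ideal $I\subseteq R$ we put
$I^\partial=\{u\in R:u\varepsilon\in IV\}$.
\end{definition}

An $R$-linear map $V\to M$ is the same as an element $m\in M$, the image of
$\varepsilon$, together with a derivation $D:R\to M$ such that
$D(\kappa)=\partial(\kappa)m$ for $\kappa\in K$. We have
$V/R\varepsilon=\Omega_{R/K}$, and $V$ is the Kodaira--Spencer extension attached
to $\partial$. If $R$ is essentially of finite type over $K$, then $V$ is
finitely generated.

\begin{lemma}
\label{hypersurface}
Let $R=K[X_0,\ldots,X_n]/(F)$. Let $J$ be the ideal of the partial derivatives of
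$F$, and let $G$ be obtained by applying $\partial$ to the coefficients of $F$.
Then $G\cdot(I:J)\subseteq I^\partial$ for every ideal $I$.
\end{lemma}

\proof
In $V$ we have $G\varepsilon+\sum_i(\partial F/\partial X_i)\,dX_i=0$. Multiply
this relation by an element of $I:J$.
\qed

\medskip
In the rest of this section $x_1,\ldots,x_d\in R$ are arbitrary elements, with
$d\geq3$ and $a\geq2d$ as before.

\begin{theorem}
\label{main}
Let $u,g_1,\ldots,g_r\in R^\mu$, and let $\fob$ be an ideal with
$\fob u\subseteq\foq R^\mu$. Suppose that in $V^\mu=R^\mu\otimes V$ we have
$$ u\otimes\varepsilon\in\foq V^\mu+\sum_jg_j\otimes\fob V . $$
Then the algebra
$$ B=R[Z_j,T_{il}]\Big/\Bigl(x^{a-1}\bigl(u_l-\sum_jg_{jl}Z_j\bigr)
-\sum_ix_i^aT_{il}:\ 1\leq l\leq\mu\Bigr) $$
is universally parasolid.
\end{theorem}

\proof
We verify the condition of Lemma \ref{criterion}. Let $R\to S$ and parameters of
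$S$ be given. If $\foq S=0$, then sending all variables to zero defines the
required map $B\otimes_RS\to S\subseteq W$. Otherwise choose $Y$ such that
$\foq\cO_Y$ is invertible.

Since the characteristic is zero, $K$ is contained in a coefficient field $K'$ of
$S$, and $\partial$ extends to $K'$. Extend it to $P$ by acting on the
coefficients, and from there to $Q(S)$. By Lemma \ref{tracelemma}(ii) this gives
a derivation $R\to W$. We thus obtain an $R$-linear map
$$ \psi:V\longrightarrow W\qquad\text{with}\qquad\psi(\varepsilon)=1 . $$

Write $u\otimes\varepsilon=\sum_ix_iv_i+\sum_jg_j\otimes v'_j$ with
$v_i\in V^\mu$ and $v'_j\in\fob V$. Define an $S$-linear map $\varphi:S[Z]\to W$
by
$$ \varphi(1)=1,\qquad\varphi(Z_j)=\psi(v'_j),\qquad
\varphi(Z^\alpha)=0\ \text{ for }|\alpha|\geq2 . $$
For $U_l=u_l-\sum_jg_{jl}Z_j$ we find
$$ \varphi(U_l)=\sum_ix_i\psi(v_{il})\in\foq W,\qquad
\varphi(Z_jU_l)=u_l\psi(v'_j)\in u_l\fob W\subseteq\foq W , $$
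and $\varphi(Z^\alpha U_l)=0$ for $|\alpha|\geq2$. By Theorem \ref{linear},
$\varphi$ extends to $B\otimes_RS$.
\qed

\begin{corollary}
\label{idealform}
Let $u\in R$, and let $\fog$ and $\fob$ be ideals with $\fob u\subseteq\foq$.
If $u\in(\foq+\fob\fog)^\partial$, then $x^{a-1}u$ belongs universally
parasolidly to $\foq^{[a]}+x^{a-1}\fog$. In particular
$$ x^{a-1}\foq^\partial\subseteq(\foq^{[a]})^\star . $$
\end{corollary}

\proof
This is the case $\mu=1$ of the theorem, with generators $g_j$ of $\fog$. For the
last statement take $\fog=\fob=0$.
\qed

\begin{corollary}
\label{moduleform}
Let $M$ be a finitely generated $R$-module, and let $u\in M$ satisfy
$u\otimes\varepsilon\in\foq(M\otimes V)$. Then there is a universally parasolid
algebra $B$ such that $x^{4d-1}u\otimes1\in\foq^{[4d]}(M\otimes B)$.
\end{corollary}

\proof
Write $M=R^\mu/\langle g_1,\ldots,g_r\rangle$ and lift $u$ to $R^\mu$. Then
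$u\otimes\varepsilon\in\foq V^\mu+\sum_jg_j\otimes V$. Multiplying by $x$ gives
$$ xu\otimes\varepsilon\in\foq^{[2]}V^\mu+\sum_jg_j\otimes xV . $$
We also have $x\cdot xu\in\foq^{[2]}R^\mu$. Now apply Theorem \ref{main} to the
elements $x_1^2,\ldots,x_d^2$, the vector $xu$, the ideal $\fob=(x)$ and $a=2d$.
\qed

\section{Pararegular rings have no moduli}
\label{pararegularsec}

\begin{theorem}
\label{testelement}
Let $R$ be a normal local domain of dimension $d\geq3$, essentially of finite
type over a field $K$, and let $\partial$ be a derivation of $K$. Let $c\in R$
satisfy $cI^\star\subseteq I$ for all ideals $I$. Then $c\partial:K\to R$ extends
to a derivation of $R$.
\end{theorem}

\proof
Let $\foc\subseteq R$ be an ideal isomorphic to the canonical module. Since $R$
is normal we have $\Hom_R(\foc,\foc)=R$. By local duality, $E=H^d_\fom(\foc)$ is
therefore the injective hull of the residue field. Let $N$ be the kernel of
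$$ E\longrightarrow E\otimes V=H^d_\fom(\foc\otimes V),\qquad
\xi\longmapsto\xi\otimes\varepsilon . $$
We claim that $cN=0$. Write $\xi\in N$ as $u/x_1\cdots x_d$ with $u\in\foc$ and
parameters $x_i$. After replacing the $x_i$ by powers and adjusting $u$, we may
assume that $u\otimes\varepsilon\in\foq(\foc\otimes V)$. By Corollary
\ref{moduleform} we get $x^{4d-1}u\in\foq^{[4d]}\foc B$ for a universally
parasolid algebra $B$. Hence $x^{4d-1}u\in(\foq^{[4d]}\foc)^\star$, and so
$cx^{4d-1}u\in\foq^{[4d]}\foc$. This gives $c\xi=0$.

As $E$ is injective, multiplication by $c$ on $E$ now factors through
$E\otimes V$. In other words, $c$ lies in the image of
$$ \Hom_R(V,R)\otimes\hat R=\Hom_R(E\otimes V,E)\longrightarrow
\Hom_R(E,E)=\hat R , $$
and this map is evaluation at $\varepsilon$. By faithful flatness there is a
linear form $V\to R$ with $\varepsilon\mapsto c$. It corresponds to the desired
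derivation.
\qed

\begin{corollary}
\label{extend}
Let $R$ be a pararegular local ring of dimension at least three, essentially of
finite type over a field $K$. Then every derivation of $K$ extends to $R$.
\end{corollary}

\proof
The ring is a normal domain, and we may take $c=1$.
\qed

\begin{theorem}
\label{algebraic}
Let $o$ be a closed point of a complex variety $X$ of dimension at least three,
and suppose that $\cO_{X,o}$ is pararegular. Then the analytic germ $(X,o)$ is
isomorphic to the germ of a variety defined over $\Qb$ at a $\Qb$-rational point.
\end{theorem}

\proof
Let $k\subseteq\CC$ be a finitely generated extension of $\Qb$ over which $X$ and
$o$ are defined. Let $(R,\fom)$ be the local ring of the $k$-model at $o$. It has
residue field $k$ and is essentially of finite type over $\Qb$. The map
$R\to\cO_{X,o}$ is faithfully flat, so $R$ is pararegular, and its dimension is
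$\dim X$. Let $t_1,\ldots,t_n$ be a transcendence basis of $k$ over $\Qb$.

We first find derivations of $R$ which preserve $\fom$. We have
$$ \Omega_{R/\Qb}\otimes_Rk=\fom/\fom^2\oplus k\,dt_1\oplus\cdots\oplus k\,dt_n . $$
Suppose that an element $\theta$ of this space is annihilated by all derivations
of $R$ and does not lie in $\fom/\fom^2$. After scaling and renumbering,
$$ \theta=d(t_1+y)+a_2\,dt_2+\cdots+a_n\,dt_n\qquad
\text{with } y\in\fom,\ a_i\in k . $$
The residues of $t_1+y,t_2,\ldots,t_n$ are algebraically independent. So these
elements generate a rational function field $K\subseteq R$ over $\Qb$. By
Corollary \ref{extend}, the partial derivative of $K$ with respect to $t_1+y$
extends to $R$. It takes the value $1$ on $\theta$, a contradiction.

By linear algebra, every linear form on $\Omega_{R/\Qb}\otimes k$ which vanishes
on $\fom/\fom^2$ is therefore induced by a derivation of $R$. So there are
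derivations $D_1,\ldots,D_n$ of $R$ with $D_i(\fom)\subseteq\fom$ and
$D_i(t_j)\equiv\delta_{ij}$ modulo $\fom$. Multiplying by the inverse of the
matrix $(D_i(t_j))$, we achieve $D_i(t_j)=\delta_{ij}$.

Now spread out. There is a smooth $\Qb$-variety $M$ with function field $k$ on
which $t=(t_1,\ldots,t_n)$ is \'etale, and a family $\cX\to M$ with a section
$\sigma$, such that $R$ is the local ring of $\cX$ at the generic point of
$\sigma(M)$. After shrinking, the $D_i$ are vector fields on $\cX$. They are
tangent to $\sigma(M)$ and lift the fields $\partial/\partial t_i$. The inclusion
$k\subseteq\CC$ is a point $b\in M(\CC)$, and $(\cX_b,\sigma(b))$ is the germ
$(X,o)$.

The local holomorphic flows of the $D_i$ preserve $\sigma(M)$ and translate the
coordinates $t$. Composing them gives isomorphisms of germs
$(\cX_b,\sigma(b))\cong(\cX_{b'},\sigma(b'))$ for all $b'$ near $b$. Choose $b'$
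with $t(b')\in\Qb^n$. Then $b'$ is a $\Qb$-point of $M$, and the theorem follows.
\qed

\begin{corollary}
Up to analytic isomorphism, only countably many complex singularities of
dimension at least three are pararegular. In particular, only countably many of
them have a local ring which is a pure subring of a regular ring. \qed
\end{corollary}

For other obstructions to being a direct summand of a regular ring see
\cite{mallory}.

\begin{example}
\label{terminal}
Let $\lambda\in\CC$ be transcendental and put
$$ f=st(s-t)(s-\lambda t),\qquad R=\CC[y,z,s,t]/(yz-f). $$
This is an isolated compound Du Val singularity, hence Gorenstein, terminal and
rational. Its general reductions modulo primes are $F$-regular (\cite{hara},
\cite{ms}), so all ideals of $R$ are tightly closed. We exhibit a parameter ideal
which is not parasolidly closed.

Choose a derivation of $\CC$ with $\partial\lambda=1$. In the notation of Lemma
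\ref{hypersurface} we have $J=(y,z,f_s,f_t)$ and $G=st^2(s-t)$. We claim that
$G\notin(f_s,f_t)$ in $\CC[s,t]$. Otherwise $G=\zeta(f)$ for a vector field
$\zeta$ with linear coefficients. Then $\zeta$ is tangent to the three lines on
which $G$ vanishes, so it is a multiple of the Euler field. But $G$ is not a
multiple of $f$.

Take the parameters $x_1=y-z$, $x_2=f_s$, $x_3=f_t$. Then
$$ R/\foq=\CC[y]/(y^2)\otimes\CC[s,t]/(f_s,f_t). $$
We see that $yJ\subseteq\foq$ and $yG\notin\foq$. By Lemma \ref{hypersurface} we
have $yG\in\foq^\partial$, and Corollary \ref{idealform} gives
$$ yst^2(s-t)\bigl((y-z)f_sf_t\bigr)^5\in\bigl((y-z)^6,f_s^6,f_t^6\bigr)^\star . $$
This element does not lie in the ideal itself, because $R$ is Cohen--Macaulay and
$yG\notin\foq$.

The hyperplane section $R/(s+t)$ is the quotient singularity $A_3$, which is
pararegular. So pararegularity does not deform, not even for hypersurfaces.
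\end{example}

\section{The monomial property}
\label{monomialsec}

Let $d\geq3$ and $\delta$ be positive integers such that
\begin{equation}
\label{numerics}
\nu:=(d+1)(\delta-2)\geq3\delta+2 .
\end{equation}
Then $\delta\geq3$. The condition holds for $d=3$ and $\delta\geq10$, and also
for $\delta=3$ and $d\geq10$. Let $K$ be a field containing a transcendental
element $\lambda$, and choose a derivation with $\partial\lambda=1$. In
$A=K[x_0,\ldots,x_d]$ we put
$$ G=(x_0+\cdots+x_d)^\delta,\qquad F=x_0^\delta+\cdots+x_d^\delta+\lambda G . $$
Let $J=(F_0,\ldots,F_d)$ be the ideal of the partial derivatives of $F$. It
contains $F$. The elements $x_1,\ldots,x_d$ are parameters of $R=A/(F)$, and as
before they generate $\foq$.

\begin{lemma}
\label{jacobian}
The following hold.
\begin{enumerate}
\item
$F_0,\ldots,F_d$ is a regular sequence, and multiplication by $G$ is injective on
$(A/J)_n$ for $n\leq\delta+1$.
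\item
The ideal $\foa=\bigl(J\cdot(J:G\foq)+(F)\bigr):G$ of $A$ contains no nonzero
form of degree $\delta-1$.
\end{enumerate}
\end{lemma}

\proof
(i). We work first over $\QQ[\lambda]_{(\lambda)}$. For $\lambda=0$ the Jacobian
algebra is $\QQ[x_0,\ldots,x_d]/(x_0^{\delta-1},\ldots,x_d^{\delta-1})$, with
socle degree $\nu$. By the strong Lefschetz property \cite{stanley},
multiplication by $(x_0+\cdots+x_d)^{\nu-2n}$ is a bijection from degree $n$ to
degree $\nu-n$ for $2n\leq\nu$. Hence $G$ acts injectively in degree $n$ if
$2n+\delta\leq\nu$. By \eqref{numerics} this covers $n\leq\delta+1$. Since the
$F_i$ form a regular sequence modulo $\lambda$, the graded pieces of the Jacobian
algebra are finite free over $\QQ[\lambda]_{(\lambda)}$. So both assertions pass
to $\QQ(\lambda)$, and then to $K$.

(ii). We first show that $J:G\foq$ agrees with $J$ in degrees at most $\delta$.
If a form $r$ of such a degree satisfies $rG\foq\subseteq J$, then
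$r\foq\subseteq J$ by (i). The algebra $A/J$ is Gorenstein with socle degree
$\nu$, so the annihilator of $\foq$ in it is dual to $A/(J+\foq)$. The latter is
a quotient of $K[x_0]/(x_0^\delta)$. Hence the annihilator vanishes in degrees at
most $\nu-\delta$. As $\nu-\delta\geq\delta$, we get $r\in J$.

Now let $\theta\in\foa$ have degree $\delta-1$. Since $J$ is generated in degree
$\delta-1$, the previous paragraph shows that $\theta G-QF\in J^2$ for some form
$Q$. In particular $\theta G\in J$. By (i) we get $\theta=\sum_i\alpha_iF_i$ with
$\alpha_i\in K$. The module $J/J^2$ is free over $A/J$ on the $F_i$, and
$\delta F=\sum_ix_iF_i$. Therefore
$$ \delta\alpha_iG\equiv Qx_i\pmod J\qquad\text{for all } i . $$
It follows that $(\alpha_ix_j-\alpha_jx_i)G\in J$, and then
$\alpha_ix_j-\alpha_jx_i\in J$ by (i). But $J$ contains no nonzero linear form.
So all $\alpha_i$ vanish.
\qed

\begin{theorem}
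\label{monomial}
In the ring $R$ we have
$$ (x_1\cdots x_d)^{n-1}\in(x_1^n,\ldots,x_d^n)^\star $$
for some $n\geq1$.
\end{theorem}

\proof
Let $H=H^d_\fom(R)$, where $\fom$ is the homogeneous maximal ideal. This is the
injective hull of $K$, and its socle lies in degree $\delta-d-1$. The paraclass
$\eta=1/x_1\cdots x_d$ has degree $-d$. Consider the graded submodules of finite
length
$$ N_1=G\cdot(0:_HJ),\qquad N_2=G\cdot(\foq N_1:_HJ). $$
By Matlis duality, a submodule $N$ of finite length equals $0:_H\Ann N$, and
$\Ann(N:_HJ)=J\cdot\Ann N$. This gives
$$ \Ann(\foq N_1)=(J:G\foq)R,\qquad\Ann N_2=\foa R . $$
If $\foa\eta$ were not zero, it would contain the socle of $H$. Then $\foa$ would
contain a nonzero form of degree $\delta-1$, contrary to Lemma
\ref{jacobian}(ii). Hence $\eta\in N_2$. This means that there is $\xi\in H$ with
$$ \eta=G\xi,\qquad J\xi\subseteq\foq N_1 . $$

The module $H$ is the union of the submodules $R/\foq^{[b]}$, embedded by
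$r\mapsto r/x^b$. Choose $b$ so large that $\xi$ and $0:_HJ$ lie in
$R/\foq^{[b]}$, and let $v\in R$ represent $\xi$. The class $\eta$ is represented
by $u=x^{b-1}$, and $N_1$ is the image of the ideal
$\fog=G\cdot(\foq^{[b]}:J)$. So we have
$$ u\equiv Gv\pmod{\foq^{[b]}},\qquad Jv\subseteq\foq^{[b]}+\foq\fog . $$
Lemma \ref{hypersurface} now yields
$$ \fog\subseteq(\foq^{[b]})^\partial,\qquad
u\in(\foq^{[b]}+\foq\fog)^\partial . $$
Furthermore $\foq u\subseteq\foq^{[b]}$. We apply Corollary \ref{idealform} twice
to the elements $x_1^b,\ldots,x_d^b$ with $a=2d$, the second time with
$\fob=\foq$. This gives
$$ x^{b(a-1)}\fog\subseteq(\foq^{[ab]})^\star,\qquad
x^{ab-1}\in\bigl(\foq^{[ab]}+x^{b(a-1)}\fog\bigr)^\star . $$
Since parasolid closure is idempotent, $x^{ab-1}\in(\foq^{[ab]})^\star$.
\qed

\medskip
The singularity of $R$ is isolated, and it is terminal for $\delta<d$. So the
theorem applies to three-dimensional hypersurfaces of degree $10$ and to terminal
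cubic cones in eleven variables. By persistence it holds also in the completion
$\hat R$ at $\fom$.

\begin{corollary}
Let $I=(x_1^n,\ldots,x_d^n)$ and $h=(x_1\cdots x_d)^{n-1}$ be as in the theorem.
Then the following hold.
\begin{enumerate}
\item
The element $h$ lies in $(I\hat R)^\star$, but its forcing algebra is not
parasolid. So the chains in the definition of parasolid closure cannot be
omitted.
\item
No balanced big Cohen--Macaulay $\hat R$-module $M$ satisfies
$(I\hat R)^\star M\subseteq IM$.
\item
Parasolid closure does not descend along the finite flat extension
$K[x_1,\ldots,x_d]\subseteq R$.
\end{enumerate}
\end{corollary}

\proof
(i). The paraclass $1/x_1\cdots x_d$ vanishes in the forcing algebra.
(ii). The $x_i$ form a regular sequence on $M$ and $M\neq\foq M$, so
$hM\not\subseteq IM$.
(iii). In the polynomial ring, $I$ is closed and does not contain $h$.
\qed

\section{Localization}
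\label{localizationsec}

Put $f_\lambda(s,t)=st(s-t)(s-\lambda t)$. For $\lambda_0\neq0,1$ let
$E_{\lambda_0}$ be the elliptic curve $w^2=f_{\lambda_0}(s,t)$ in
$\mathbb{P}(1,1,2)$, with origin at a ramification point. Let $j(\lambda_0)$ be
its $j$-invariant. We consider
$$ F=f_\lambda(y_0,y_1)-z^2f_{-1}(s,t),\qquad
R_0=\QQ[\lambda,y_0,y_1,s,t,z]/(F). $$
Let $G=\partial F/\partial\lambda$, and let $J$ be generated by the other five
partial derivatives of $F$.

\begin{lemma}
\label{isogeny}
For infinitely many $\lambda_0\in\Qb$ there is a homomorphism $R_0\to\Qb[s,t]$
with $\lambda\mapsto\lambda_0$ such that $G\notin J\,\Qb[s,t]$.
\end{lemma}

\proof
The curves $\CC/(\ZZ+\ZZ n\sqrt{-1})$ for $n\geq1$ are pairwise non-isomorphic
and isogenous to $E_{-1}$. So there are infinitely many $\lambda_0\in\Qb$ with an
isogeny $\iota:E_{-1}\to E_{\lambda_0}$ and with $j'(\lambda_0)\neq0$. Fix one of
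them. The isogeny commutes with $w\mapsto-w$. It therefore has the form
$$ (s:t:w)\longmapsto(A_0:A_1:wA_2), $$
where $A_0,A_1\in\Qb[s,t]$ are coprime forms of some degree $n$ and $A_2$ is a
form of degree $2n-2$. They satisfy $f_{\lambda_0}(A_0,A_1)=A_2^2f_{-1}(s,t)$.
We map $y_0,y_1,z$ to $A_0,A_1,A_2$.

Suppose that $G\in J\,\Qb[s,t]$. Taking homogeneous components of this relation,
we find forms $A'_0,A'_1,A'_2,s',t'$ of the same degrees as $A_0,A_1,A_2,s,t$
such that
$$ f_{\lambda_0+\tau}(A_0+\tau A'_0,A_1+\tau A'_1)
=(A_2+\tau A'_2)^2f_{-1}(s+\tau s',t+\tau t') $$
over $\Qb[\tau]/(\tau^2)$. Use $s+\tau s'$ and $t+\tau t'$ as new linear
coordinates. The equation then says that $\iota$ extends to a morphism from the
trivial first order deformation of $E_{-1}$ to $E_{\lambda_0+\tau}$.

Let $\kappa\in H^1(E_{\lambda_0},\mathcal T)$ be the Kodaira--Spencer class of
$E_{\lambda_0+\tau}$, where $\mathcal T$ is the tangent sheaf. The existence of
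the extension means that $\iota^*\kappa=0$ in $H^1(E_{-1},\iota^*\mathcal T)$.
The trace shows that $\iota^*$ is injective, so $\kappa=0$. This contradicts
$j'(\lambda_0)\neq0$.
\qed

\begin{theorem}
\label{localization}
Let $R=R_0[x_1,x_2,x_3]$, let $I=JR+(x_1^{12},x_2^{12},x_3^{12})$, and let
$\Sigma=\QQ[\lambda]\setminus\{0\}$. Then $h=(x_1x_2x_3)^{11}G$ lies in
$(I\Sigma^{-1}R)^\star$, but not in $\Sigma^{-1}(I^\star)$.
\end{theorem}

\proof
The ring $R'=\Sigma^{-1}R$ is a hypersurface over $K=\QQ(\lambda)$. For
$\partial=d/d\lambda$, Lemma \ref{hypersurface} gives $G\in(JR')^\partial$. So
$G\otimes\varepsilon=0$ in $(R'/JR')\otimes V$. By Corollary \ref{moduleform}
with $M=R'/JR'$ and $d=3$, we have $h\in IB$ for a universally parasolid
$R'$-algebra $B$. This proves the first assertion.

Suppose that $gh\in I^\star$ for some $g\in\Sigma$. Choose $\lambda_0$ as in
Lemma \ref{isogeny} with $g(\lambda_0)\neq0$, and consider the resulting map from
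$R$ to the regular ring $S=\Qb[s,t,x_1,x_2,x_3]$. By persistence,
$h\in(IS)^\star=IS$. Comparing the coefficients of $(x_1x_2x_3)^{11}$ gives
$G\in J\,\Qb[s,t]$, a contradiction.
\qed

\begin{remark}
The containments in section \ref{pararegularsec} and in Theorem
\ref{localization} are obtained in a single step, from forcing algebras which are
universally parasolid over the ring itself. These defects therefore remain if one
omits the chains from the definition, or if one admits fewer base changes, as
considered in \cite[Remark 3.7]{brenner}. Their source is that a paraclass can be
kept alive by a single element of $W$. The canonical alteration closure of
\cite{emrs} is instead defined by a condition on whole modules of differential
forms, and it does detect log terminal singularities.

Our method needs a transcendental element in a subfield of the ring. It says
nothing about local rings whose residue field is algebraic over $\QQ$. We do not
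know whether every log terminal singularity of this kind is pararegular. In
particular we do not know whether the ring of Example \ref{terminal} is
pararegular for algebraic $\lambda\neq0,1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{brenner}
H. Brenner, \emph{How to rescue solid closure}, J. Algebra 265 (2003), 579--605.
Numbering as in arXiv:math/0209305.

\bibitem{bk}
H. Brenner, M. Katzman, \emph{On the arithmetic of tight closure},
J. Amer. Math. Soc. 19 (2006), 659--672.

\bibitem{bm}
H. Brenner, P. Monsky, \emph{Tight closure does not commute with localization},
Ann. of Math. 171 (2010), 571--588.

\bibitem{buium}
A. Buium, \emph{Differential function fields and moduli of algebraic varieties},
Lecture Notes in Math. 1226, Springer, 1986.

\bibitem{emrs}
N. Epstein, P. M. McDonald, R. R.G., K. Schwede, \emph{Closure operations induced
via resolutions of singularities in characteristic zero}, arXiv:2504.05554.

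\bibitem{hara}
N. Hara, \emph{A characterization of rational singularities in terms of
injectivity of Frobenius maps}, Amer. J. Math. 120 (1998), 981--996.

\bibitem{hironaka}
H. Hironaka, \emph{Resolution of singularities of an algebraic variety over a
field of characteristic zero I, II}, Ann. of Math. 79 (1964), 109--326.

\bibitem{hochster}
M. Hochster, \emph{Solid closure}, Contemp. Math. 159 (1994), 103--172.

\bibitem{hh}
M. Hochster, C. Huneke, \emph{Tight closure, invariant theory, and the
Brian\c{c}on--Skoda theorem}, J. Amer. Math. Soc. 3 (1990), 31--116.

\bibitem{laz}
R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem{ls}
J. Lipman, A. Sathaye, \emph{Jacobian ideals and a theorem of
Brian\c{c}on--Skoda}, Michigan Math. J. 28 (1981), 199--222.

\bibitem{mallory}
D. Mallory, \emph{Homogeneous coordinate rings as direct summands of regular
rings}, arXiv:2206.03621.

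\bibitem{ms}
V. B. Mehta, V. Srinivas, \emph{A characterization of rational singularities},
Asian J. Math. 1 (1997), 249--271.

\bibitem{murayama}
T. Murayama, \emph{Relative vanishing theorems for $\mathbf{Q}$-schemes},
arXiv:2101.10397.

\bibitem{roberts}
P. Roberts, \emph{A computation of local cohomology}, Contemp. Math. 159 (1994),
351--356.

\bibitem{smith}
K. E. Smith, \emph{F-rational rings have rational singularities},
Amer. J. Math. 119 (1997), 159--180.

\bibitem{stanley}
R. P. Stanley, \emph{Weyl groups, the hard Lefschetz theorem, and the Sperner
property}, SIAM J. Algebraic Discrete Methods 1 (1980), 168--184.

\end{thebibliography}

\end{document}
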